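\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ecl}{\mathcal{E}^{3}_{\mathrm{cl}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

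\begin{document}

\title[Rough geodesics of the $H^{3/2}$ metric]{Geodesics of the $H^{3/2}$ metric on the circle with Lipschitz and Zygmund initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler--Arnold equation of right-invariant metrics of order $\frac32$ on the diffeomorphism group of the circle for rough initial velocities. Bauer, Kolev and Preston proved global existence for data in $H^s$ with $s>\frac32$. For every metric in their class we prove global well-posedness in the energy space $H^{3/2}$, and we show that this index cannot be lowered. For the standard $H^{3/2}$ metric, and whenever the symbol has no quadratic term, finite energy is not needed. Every vector field $u_0$ in the Zygmund class generates a unique solution, whose lifespan is at least $2/\kappa(u_0)$, where $\kappa(u_0)$ is the rate at which the slopes of $u_0$ increase towards small scales. This bound is attained. In particular, every Lipschitz initial velocity has a global solution.
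\end{abstract}

\maketitle

\section{Introduction}

This article determines how long a geodesic of the right-invariant $H^{3/2}$ metric on $\Diff(S^1)$ must exist when its initial velocity is rough. Following Arnold~\cite{Arn}, the geodesics of such a metric are described by an evolution equation for the Eulerian velocity. Escher and Kolev proved that this equation is locally well-posed for Sobolev metrics of order at least $\frac12$, and globally well-posed for orders above $\frac32$~\cite{EK1,EK2}. For the breakdown of smooth solutions at lower orders we refer to~\cite{BPV,BHPV} and the references there, and for a theory in Besov spaces on the line to~\cite{YY}.

At the critical order, Preston and Washabaugh~\cite{PW} obtained global smooth solutions for the Weil--Petersson metric. Bauer, Kolev and Preston~\cite{BKP} then treated a general class $\Ecl$ of metrics of order $\frac32$, with initial velocities in $H^s$, $s>\frac32$. Both proofs bound $\norm{u_x}_{L^\infty}$ by means of the conserved energy, so they need data that have finite energy and a bounded derivative. Gay-Balmaz and Ratiu~\cite{GR} reached data in $H^{3/2}$ for the Weil--Petersson metric, which they regard as a strong Riemannian metric, and an analogue for general metrics was anticipated in~\cite{BKP}. Our first result, Theorem~\ref{thm:energy}, gives global well-posedness in $H^{3/2}$ for the whole class $\Ecl$, together with a blowup solution that lies in every $H^s$, $s<\frac32$. The Camassa--Holm equation, by contrast, is ill-posed in $H^{3/2}$~\cite{GLMY}.

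\subsection*{Solutions of infinite energy}
Our main result, Theorem~\ref{thm:main}, dispenses with the energy as well. Because of a cancellation that is special to the order $\frac32$, the equation makes sense on the Zygmund class. Vector fields in this class generate flows of quasisymmetric homeomorphisms~\cite{Rei}, and they may be nowhere differentiable. We show that each of them generates a unique solution, with lifespan
\[
  T^*(u_0)\ge \frac{2}{\kappa(u_0)}.
\]
The expansion rate $\kappa$ is introduced in Definition~\ref{def:kappa}. It vanishes on Lipschitz functions, so all Lipschitz data have global solutions. An explicit solution with a singularity of type $x\log(1/\abs{x})$ gives equality.

\subsection*{Relation to Teichm\"uller theory}
On the Teichm\"uller space of a closed surface, a Weil--Petersson geodesic can end in finite time by pinching a curve~\cite{Wol75,Chu}. Wolpert~\cite{Wol08} proved that the square root of the length $\ell$ of a closed geodesic is convex, so that pinching takes at least the time $2\ell/|\dot\ell|$. This is the model for our bound and for our example. The variational computation in Lemma~\ref{lem:evolution} is a weighted version, for segments, of Wolf's formula for the Hessian of length~\cite{Wolf}. In our setting there are no closed curves and no compactness, and the endpoints of a segment contribute terms of the wrong sign. We control them by a two-point maximum principle, in the spirit of Kiselev, Nazarov and Volberg~\cite{KNV}, applied to a quantity that is harmonic in each endpoint.

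\subsection*{The role of the lower order terms}
Theorem~\ref{thm:main} allows arbitrary terms of order at most one in the symbol of the inertia operator, and so it covers the standard $H^{3/2}$ metric. If the symbol has a quadratic term, the nonlinearity diverges on the Zygmund class (Remark~\ref{rem:quadratic}), so such terms have to be excluded. For these metrics we prove only Theorem~\ref{thm:energy}, and we leave open whether all Lipschitz data have global solutions.

\section{Metrics of order $3/2$ and rough vector fields}

Functions on $S^1=\RR/2\pi\ZZ$ are real valued, with Fourier coefficients $\hat u(k)$. We write $a(D)$ for the Fourier multiplier with symbol $a$. A positive multiplier $A$ defines the right-invariant metric on $\Diff(S^1)$ with energy $\norm{u}_A^2=\int u\,Au\,dx$, and its Euler--Arnold equation is
\begin{equation}\label{eq:EA}
  Au_t+u\,Au_x+2u_x\,Au=0,\qquad u(0)=u_0 .
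\end{equation}
Smooth solutions conserve the energy. The equation is unchanged by the time reversal $u(t)\mapsto -u(-t)$, and by multiplying $A$ with a constant. We work with the operators of~\cite{BKP}.

\begin{definition}
The operator $A=a(D)$ belongs to $\Ecl$ if $a$ is smooth, even and positive on $\RR$, and $a(\xi)=\sum_{k\ge0}a_{3-k}\abs{\xi}^{3-k}$ for large $\abs\xi$, with $a_3\neq0$. We always normalize $a_3=1$.
\end{definition}

From \cite[Theorem 1]{BKP} we use the following statement: if $A\in\Ecl$ and $u_0$ is smooth, then \eqref{eq:EA} has a smooth solution for all time.

\begin{example}
The standard $H^{3/2}$ metric has the symbol $(1+\xi^2)^{3/2}$, for which $a_2=0$. The Weil--Petersson operator $\tilde A$ is degenerate and does not belong to $\Ecl$, but we will use it for comparison. As its symbol we fix a smooth even function $\tilde a$ with $\tilde a(0)=0$ and $\tilde a(\xi)=\abs\xi^3-\abs\xi$ for $\abs\xi\ge1$.
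\end{example}

Let $\Delta_j$, $j\ge0$, be the usual Littlewood--Paley projections~\cite{BCD}. Their symbols are supported in $\abs k\le2$ for $j=0$, and in $2^{j-1}\le\abs k\le 2^{j+1}$ otherwise. We write $u_j=\Delta_ju$ when the index is a letter, $S_j=\sum_{i\le j}\Delta_i$, and $\norm{\cdot}_r$ for the norm of $L^r$. The imaginary unit is $\ii$. Implicit constants may depend on $A$ and on fixed cutoff functions.

\begin{definition}\label{def:kappa}
The \emph{Zygmund class} $\Lambda$ consists of the continuous functions such that $u(x+y)+u(x-y)-2u(x)=O(\abs y)$ uniformly in $x$. It is normed by $\norm{u}_\Lambda=\sup_j2^j\norm{u_j}_\infty$. For an interval $I=[x,y]\subset\RR$ let $u'_I=(u(y)-u(x))/(y-x)$. The \emph{expansion rate} $\kappa(u)$ is the infimum of all $\lambda\ge0$ for which there is a constant $C$ with
\[
  u'_J-u'_I\le\lambda\log\frac{\abs I}{\abs J}+C\qquad\text{for all intervals }J\subset I .
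\]
\end{definition}

\begin{remark}\label{rem:kappa}
We have $\norm{u-S_ju}_\infty\lesssim2^{-j}\norm u_\Lambda$ and $\norm{S_ju_{xx}}_\infty\lesssim2^j\norm u_\Lambda$. Hence
\begin{equation}\label{eq:slope}
  u'_I=S_ju_x(x)+O(\norm u_\Lambda)\qquad\text{if }\abs I\approx2^{-j}\text{ and }\operatorname{dist}(x,I)\lesssim2^{-j},
\end{equation}
and therefore $\kappa(u)\lesssim\norm u_\Lambda$. Since $\kappa$ is subadditive and vanishes on Lipschitz functions, it vanishes on their closure in $\Lambda$. This closure contains $H^{3/2}$.
\end{remark}

We next explain the meaning of \eqref{eq:EA} for rough $u$. Put
\[
  r=\begin{cases}\infty&\text{if }a_2=0,\\ 2&\text{if }a_2\ne0,\end{cases}
  \qquad
  \norm u_{\cX}=\sup_j2^{j(1+1/r)}\norm{u_j}_r .
\]
Thus $H^{3/2}\subset\cX\subset\Lambda$, and $\cX=\Lambda$ if $a_2=0$. If $\mathcal S^\mu$ denotes the class of smooth functions with $b^{(l)}(\xi)=O(\abs\xi^{\mu-l})$ at infinity for all $l$, then $a-\tilde a\in\mathcal S^{1+2/r}$. Equation~\eqref{eq:EA} reads $u_t=B(u,u)$, where
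\begin{gather*}
  \widehat{B(u,v)}(k)=-\ii\sum_{m+n=k}\sigma(m,n)\hat u(m)\hat v(n),\\
  \sigma(m,n)=\frac{\Sigma_a(m,n)}{2a(m+n)},\qquad
  \Sigma_b(m,n)=(n+2m)b(n)+(m+2n)b(m).
\end{gather*}

Consider a dyadic piece $\Delta_lB(u_i,v_j)$, and write $k=m+n$. Up to symmetry there are two cases.
\begin{itemize}
\item The \emph{low-high} case is $i\le j-10$. The piece vanishes unless $\abs{l-j}\le2$, and we use the variables $(m,n)$, with sizes $(2^i,2^j)$.
\item The \emph{high-high} case is $\abs{i-j}<10$. The piece vanishes unless $l\le j+12$, and we use the variables $(k,n)$, with sizes $(2^l,2^j)$.
\end{itemize}
We say that a symbol is $\cO(K)$ if, on the slightly enlarged frequency support, it is $\lesssim K$ and each derivative gains the inverse size of the corresponding variable. After a cutoff, such a symbol is the Fourier transform of a kernel with norm $\lesssim K$ in $L^1(\RR^2)$. The associated bilinear operator therefore maps $L^{r_1}\times L^{r_2}$ to $L^{r_0}$ with norm $\lesssim K$, whenever $1/r_0=1/r_1+1/r_2\le1$.

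\begin{lemma}\label{lem:symbol}
The following estimates hold.
\begin{enumerate}
\item[(a)] In the low-high case, $2\sigma=n-m+\cO(4^i2^{-j})$.
\item[(b)] In both cases, $\Sigma_b=\cO(2^l2^{\mu j})$ for even $b\in\mathcal S^\mu$ with $\mu\ge0$, and $\sigma=\cO(2^j2^{2(j-l)/r})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a'(n)/a(n)=3/n+\cO(4^{-j})$, Taylor's formula gives $a(n)/a(m+n)=1-3m/n+\cO(4^{i-j})$. Moreover $(m+2n)a(m)/a(m+n)=\cO(8^i4^{-j})$. This proves (a).

Statement (b) is immediate if $l\ge j-20$. Otherwise $m$ and $n$ are large and have opposite signs. The first claim then follows from
\[
  \Sigma_b=k\big(2b(n)+b(n-k)\big)+n\big(b(n-k)-b(n)\big).
\]
For opposite signs one also has the factorization $\Sigma_{\tilde a}=\abs{n-m}(k^3-k)$. The second claim follows from this and from the first claim with $b=a-\tilde a$.
\end{proof}

In the high-high case, Lemma~\ref{lem:symbol}(b) and Bernstein's inequality from $L^{r/2}$ to $L^r$ give
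\begin{equation}\label{eq:HH}
  2^{l/r}\norm{\Delta_lB(u_i,v_j)}_r\lesssim\norm u_{\cX}\,2^{j/r}\norm{v_j}_r\le2^{-j}\norm u_{\cX}\norm v_{\cX}.
\end{equation}
A low-high piece is $\lesssim2^{-i}\norm u_\Lambda\norm v_\Lambda$ in $L^\infty$. Summing the pieces, we obtain a distribution $B(u,v)$ for all $u,v\in\cX$, with $\sup_l\norm{\Delta_lB(u,v)}_\infty\lesssim\norm u_\cX\norm v_\cX$. By the uniform decay in \eqref{eq:HH}, $B$ is continuous on bounded subsets of $\cX$ with respect to \emph{weak convergence}, by which we mean convergence of every Fourier coefficient. It is the only extension from smooth functions with this property.

\begin{definition}\label{def:solution}
A \emph{solution} of \eqref{eq:EA} is a locally bounded map $u$ from an interval to $\cX$ whose Fourier coefficients are $C^1$ in time and satisfy $u_t=B(u,u)$.
\end{definition}

\begin{example}\label{ex:blowup}
For any $A\in\Ecl$ let
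\[
  U(x)=\sum_{k\ge1}\frac{k}{a(k)}\sin kx .
\]
Since $\norm{U_j}_2\lesssim2^{-3j/2}$, this function lies in $\cX$ and in $H^s$ for all $s<\frac32$. Fix $k\ge0$ and put $F(m)=m(k^2-m^2)/a(m)$. Then $F$ is odd and tends to $-1$ at $+\infty$. The series for $\widehat{B(U,U)}(k)$ converges absolutely, and summing it over $-N\le m\le N+k$ gives
\[
  \widehat{B(U,U)}(k)=\frac{\ii}{8a(k)}\sum_{m+n=k}\big(F(m)+F(n)\big)
  =\frac{\ii}{4a(k)}\lim_{N\to\infty}\sum_{m=N+1}^{N+k}F(m)=\frac12\hat U(k).
\]
Consequently
\[
  u(t)=\frac{2}{2-t}\,U
\]
is a solution, and it blows up in every norm at $t=2$.

We claim that $\kappa(U)=1$. Let $\delta(x)=\operatorname{dist}(x,2\pi\ZZ)$. From $k^2/a(k)=1/k+O(k^{-2})$ we get $U_x=-\log\delta+O(1)$, and so $U'_I=-\log\max_I\delta+O(1)$. For $J\subset I$ we have $\max_I\delta\le(1+2\abs I/\abs J)\max_J\delta$, which gives $\kappa(U)\le1$. Intervals centred at $0$ give the opposite inequality.
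\end{example}

\begin{remark}\label{rem:quadratic}
If $a_2\ne0$, then $B$ has no weakly continuous extension to $\Lambda$. Indeed, the series $\sum_{j\ge2}j^{-1/2}4^{-j}\big(\cos 4^jx+\cos(4^j+1)x\big)$ converges in $\Lambda$. Since $\Sigma_a(1-n,n)=a_2n^2+O(n)$, the first Fourier coefficient of $B(u,u)$ diverges like $\sum1/j$ along its partial sums.
\end{remark}

\section{Global well-posedness in the energy space}

\begin{theorem}\label{thm:energy}
Let $A\in\Ecl$. For every $u_0\in H^{3/2}(S^1)$, equation \eqref{eq:EA} has a unique solution, which is defined for all $t\in\RR$. The energy is conserved, and $(t,u_0)\mapsto u(t)$ is continuous from $\RR\times H^{3/2}$ to $H^{3/2}$. If $u_0\in H^s$ with $s\ge\frac32$, then $u$ is locally bounded in $H^s$. For every $s<\frac32$, on the other hand, there is a solution with initial value in $H^s$ whose $H^s$ norm blows up in finite time.
\end{theorem}

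Here and below, uniqueness refers to the class of Definition~\ref{def:solution}. It comes from a logarithmic estimate of Yudovich type~\cite{Yud}.

\begin{lemma}\label{lem:stability}
Let $A\in\Ecl$.
\begin{enumerate}
\item[(a)] A solution is determined by its initial value. If a sequence of solutions is bounded in $\cX$ on $[0,T]$ and their initial values converge weakly, then the sequence converges weakly, uniformly in $t$, to a solution.
\item[(b)] Let $Y=H^s$ with $s>\frac32$, or $Y=C^s$ with $s>1$ not an integer. For a smooth solution, $\sup_{[0,T]}\norm u_Y$ is bounded in terms of $T$, $\norm{u_0}_Y$ and $\sup_{[0,T]}\norm u_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_l$ be the symbol of $\Delta_l$, and let $\Gamma_l(u)=\sum_{i\le l}2^i\norm{u_i}_\infty$. In the low-high case, Lemma~\ref{lem:symbol}(a) gives $2\sigma\chi_l(m+n)=n\chi_l(n)+\cO(2^i)$. Therefore
\begin{equation}\label{eq:para}
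  2\Delta_lB(u,w)=-S_lu\,\partial_xw_l-S_lw\,\partial_xu_l+R_l+2\sum_{\abs{i-j}<10}\Delta_lB(u_i,w_j),
\end{equation}
where, for $1\le r_0\le\infty$,
\[
  \norm{R_l}_{r_0}\lesssim\sum_{\abs{j-l}\le2}\big(\Gamma_l(u)\norm{w_j}_{r_0}+\Gamma_l(w)\norm{u_j}_{r_0}\big).
\]
The terms with $j-10<i\le l$, which were added to complete $S_lu$ and $S_lw$, satisfy the same bound and are included in $R_l$.

(a) Take two solutions that are bounded in $\cX$, and let constants depend on this bound. Their difference $w$ and their mean $u$ satisfy $w_t=2B(u,w)$. Put $d_l=2^{l/r}\norm{w_l}_r$ and $\delta=\sup_ld_l$. Then $\norm{w_l}_\infty\lesssim d_l\lesssim\min(\delta,2^{-l})$ and $\norm{\partial_xS_lu}_\infty\lesssim\Gamma_l(u)\lesssim l+1$. We read \eqref{eq:para} as a transport equation for $w_l$ with velocity $S_lu$. The $L^r$ estimate for this equation and \eqref{eq:HH} yield
\[
  d_l(t)\le d_l(0)+C\int_0^t\Big((l+1)\sum_{\abs{j-l}\le2}d_j+\sum_{j\ge0}d_j\Big)\,d\tau .
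\]
Hence $\delta(t)\le\delta(0)+C\int_0^t\delta\log(e+1/\delta)\,d\tau$. By Osgood's lemma, $\delta$ vanishes if $\delta(0)=0$, and it tends to zero uniformly on $[0,T]$ as $\delta(0)\to0$. On bounded subsets of $\cX$, convergence with respect to $\delta$ is the same as weak convergence. The limit is a solution by the weak continuity of $B$.

(b) Use \eqref{eq:para} with $w=u$, and with $r_0=2$ for $H^s$ and $r_0=\infty$ for $C^s$. By Lemma~\ref{lem:symbol}(b), the last sum has norm $\lesssim\norm u_\Lambda\sum_{j\ge l-12}2^{j-l}\norm{u_j}_{r_0}$. We multiply the transport estimate for $u_l$ by $2^{ls}$ and take the $\ell^{r_0}$ norm in $l$. Since $s>1$, this gives
\[
  \norm{u(t)}_Y\le\norm{u_0}_Y+C\int_0^t\Gamma_\infty(u)\norm u_Y\,d\tau
\]
for the Littlewood--Paley norm of $Y$. Since $s>1+1/r_0$, splitting the sum that defines $\Gamma_\infty$ shows that $\Gamma_\infty(u)\lesssim(1+\norm u_\Lambda)\log(e+\norm u_Y)$. Osgood's lemma concludes the proof.
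\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The Fej\'er means of $u_0$ generate global smooth solutions of energy at most $\norm{u_0}_A^2$. By Lemma~\ref{lem:stability}(a) and time reversal, they converge to the unique solution $u$, which is defined on $\RR$ and satisfies $\norm{u(t)}_A\le\norm{u_0}_A$. If we start the same construction from $u(t)$, then uniqueness gives the opposite inequality. So the energy is conserved.

Suppose that $u_0^n\to u_0$ in $H^{3/2}$ and $t_n\to t$. Then $u^n(t_n)\to u(t)$ weakly by Lemma~\ref{lem:stability}(a). The energies converge as well, so the convergence is strong. The $H^s$ bound follows from Lemma~\ref{lem:stability}(b), applied to the approximating solutions. The last statement is Example~\ref{ex:blowup}.
\end{proof}

\section{The lifespan of solutions in the Zygmund class}

From now on $a_2=0$, so that $\cX=\Lambda$.

\begin{theorem}\label{thm:main}
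Let $A\in\Ecl$ with $a_2=0$. For every $u_0\in\Lambda$, equation \eqref{eq:EA} has a unique maximal solution $u\colon[0,T^*)\to\Lambda$, and
\[
  T^*\ge\frac{2}{\kappa(u_0)} .
\]
In particular, $T^*=\infty$ if $\kappa(u_0)=0$. Equality holds for the positive multiples of the function $U$ in Example~\ref{ex:blowup}.
\end{theorem}

\begin{corollary}\label{cor:lip}
Let $A$ be as in Theorem~\ref{thm:main}. If $u_0$ is Lipschitz, or a limit of Lipschitz functions in $\Lambda$, then the solution exists for all $t\in\RR$. If $u_0\in C^s$ with $s>1$ not an integer, then $u$ is locally bounded in $C^s$.
\end{corollary}

\begin{remark}
Applied at time $t$, the theorem gives the optimal blowup rate $\kappa(u(t))\ge2/(T^*-t)$. For Lipschitz data the corollary says that $u$ is locally bounded in $\Lambda$. It does not say that $u(t)$ is Lipschitz.
\end{remark}

The proof has two parts. We first show that a solution continues as long as its Zygmund norm stays bounded in the limit of small scales. We then bound this limit by hyperbolic geometry.

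\subsection*{A truncated energy}

Let $\langle k\rangle=(1+k^2)^{1/2}$, and fix a real $\psi\in C_c^\infty((1,2))$ with $\int_0^\infty\psi(1/\xi)^2d\xi=1$. On $\Omega=S^1\times(0,\infty)$, with the measure $dx\,d\xi$, define the wavelet transform
\[
  Wu(\cdot,\xi)=\omega_\xi(D)u,\qquad\omega_\xi(k)=\big(a(k)/\langle k\rangle\big)^{1/2}\psi(\langle k\rangle/\xi).
\]
It vanishes for $\xi\le\frac12$, and $\int_\Omega Wu\,Wv=\int u\,Av\,dx$. A left inverse is $P\mu=\int_0^\infty A^{-1}\omega_\xi(D)\mu(\cdot,\xi)\,d\xi$. Write $Y_2=H^{3/2}$ and $Y_\infty=\Lambda$. Then $W\colon Y_{r_0}\to L^{r_0}(\Omega)$ and $P\colon L^{r_0}(\Omega)\to Y_{r_0}$ are bounded for $r_0\in\{2,\infty\}$. For $r_0=2$ this follows from Plancherel's theorem. For $r_0=\infty$ it holds because $\omega_\xi$ is a symbol of size $\xi$ supported in $\langle k\rangle\approx\xi$. The seminorm
\[
  [u]=\limsup_{\xi\to\infty}\norm{Wu(\cdot,\xi)}_\infty\lesssim\norm u_\Lambda
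\]
vanishes on the closure of $C^\infty$ in $\Lambda$.

Fix an even $\phi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Put $H_u=\xi\,\phi(D/\xi)u$ and $\{H,F\}=H_\xi F_x-H_xF_\xi$, and define
\[
  Q(u,v)=WB(u,v)+\tfrac12\{H_u,Wv\}+\tfrac12\{H_v,Wu\}.
\]
A smooth solution then satisfies a transport equation with a divergence-free velocity:
\begin{equation}\label{eq:W}
  \partial_tWu+\{H_u,Wu\}=Q(u,u).
\end{equation}

\begin{lemma}\label{lem:Q}
If $r_1,r_2\in\{2,\infty\}$ and $1/r_0=1/r_1+1/r_2$, then $\norm{Q(u,v)}_{L^{r_0}(\Omega)}\lesssim\norm u_{Y_{r_1}}\norm v_{Y_{r_2}}$ for all smooth $u,v$.
\end{lemma}

\begin{proof}
In the low-high case $\{H_{v_j},Wu_i\}=0$. The other two terms vanish unless $\xi\approx2^j$, and $\phi(m/\xi)=1$ on their support. By Lemma~\ref{lem:symbol}(a), the symbol of $2\ii\,Q(u_i,v_j)$ is
\[
  2\sigma\,\omega_\xi(m+n)-n\omega_\xi(n)+m\xi\partial_\xi\omega_\xi(n)
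  =m\,(n\partial_n+\xi\partial_\xi-1)\omega_\xi(n)+\cO(4^i).
\]
Up to a symbol of order zero in $(n,\xi)$, the function $\omega_\xi(n)$ equals $\abs n\psi(\abs n/\xi)$, which is homogeneous of degree one. By Euler's identity the whole expression is $\cO(4^i)$.

In the high-high case $Q(u_i,v_j)$ vanishes unless $\frac12\le\xi\lesssim2^j$. Its symbol is $\cO(\xi2^j)$. For the first term this is Lemma~\ref{lem:symbol}(b) with $r=\infty$, and the brackets occur only for $\xi\approx2^j$.

Let $\alpha_i=2^{i(1+1/r_1)}\norm{u_i}_{r_1}$ and $\alpha'_j=2^{j(1+1/r_2)}\norm{v_j}_{r_2}$. As $r_1,r_2\ge2$, the $L^{r_0}$ norm of $Q(u,v)$ on the strip $2^{l-1}\le\xi\le2^l$ is at most a constant times
\[
  \sum_{\abs{j-l}\le C}\ \sum_{i<j}2^{(i-j)/2}(\alpha_i\alpha'_j+\alpha'_i\alpha_j)
  +\sum_{j\ge l-C}\ \sum_{\abs{i-j}<10}2^{l-j}\alpha_i\alpha'_j .
\]
The inequalities of H\"older and Young bound the $\ell^{r_0}$ norm of this sequence by $C\norm\alpha_{\ell^{r_1}}\norm{\alpha'}_{\ell^{r_2}}$.
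\end{proof}

We now estimate the energy of the part of $Wu$ above a given level, as in De Giorgi's truncation method.

\begin{lemma}\label{lem:local}
There is $c>0$ with the following property. If $u_0\in\Lambda$ and $\varepsilon_0>[u_0]$, then the smooth solutions starting at the Fej\'er means of $u_0$ are uniformly bounded in $\Lambda$ on $[0,c/\varepsilon_0]$. Consequently $u_0$ has a unique maximal solution, and if $T^*<\infty$, then
\begin{equation}\label{eq:criterion}
  [u(t)]\ge\frac{c}{T^*-t}\qquad\text{for }0\le t<T^*.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be one of these smooth solutions. Put $\varepsilon(t)=\varepsilon_0+\varepsilon_0^2t/c$, which is at most $2\varepsilon_0$ on $[0,c/\varepsilon_0]$. Split
\[
  Wu=\mu+\eta,\qquad\eta=(\abs{Wu}-\varepsilon)_+\operatorname{sign}(Wu),\qquad E=\frac12\int_\Omega\eta^2 .
\]
Then $\abs\mu\le\varepsilon$, and $\eta$ has compact support. So $u=v+w$, where $w=P\eta$ is a trigonometric polynomial with $\norm w_{H^{3/2}}^2\lesssim E$, and $v=P\mu$ satisfies $\norm v_\Lambda\lesssim\varepsilon$. Since $\int_\Omega\eta\{H_u,Wu\}=\frac12\int_\Omega\{H_u,\eta^2\}=0$, equation \eqref{eq:W} gives
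\[
  \dot E=\int_\Omega\eta\,\big(Q(v,v)+2Q(v,w)+Q(w,w)\big)-\dot\varepsilon\int_\Omega\abs\eta .
\]
By Lemma~\ref{lem:Q}, the first two terms contribute at most $C\varepsilon^2\int\abs\eta+C\varepsilon E$. For the third we use the cancellation behind the conservation of energy:
\[
  \int_\Omega Ww\,Q(w,w)=\int_{S^1}w\,AB(w,w)\,dx+\frac12\int_\Omega\{H_w,(Ww)^2\}=0 .
\]
As $\eta-Ww=Wv-\mu$ is bounded by $C\varepsilon$, we obtain
\[
  \int_\Omega\eta\,Q(w,w)=\int_\Omega(\eta-Ww)\,Q(w,w)\lesssim\varepsilon\norm{Q(w,w)}_{L^1(\Omega)}\lesssim\varepsilon E .
\]
For small $c$ we have $\dot\varepsilon\ge C\varepsilon^2$, and hence $\dot E\lesssim\varepsilon_0E$. It follows that $\norm{u(t)}_\Lambda\lesssim\varepsilon_0+E(0)^{1/2}$ on $[0,c/\varepsilon_0]$.

Taking a Fej\'er mean does not increase $\norm{Wu_0(\cdot,\xi)}_\infty$, which is bounded in $\xi$ and is less than $\varepsilon_0$ for large $\xi$. So $E(0)$ is bounded uniformly over the Fej\'er means. Lemma~\ref{lem:stability}(a) now provides a unique solution on $[0,c/\varepsilon_0]$. Starting again from $u(t)$ gives \eqref{eq:criterion}.
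\end{proof}

\subsection*{Extension to the hyperbolic plane}

Let $\DD$ be the unit disc with the metric $g=4\abs{dz}^2/(1-\abs z^2)^2$ and the distance $d$. A symmetric $2$-tensor $h$ is \emph{Codazzi} if $\nabla h$ is totally symmetric. We call $h$ a \emph{TT tensor} if it is Codazzi and trace-free. Equivalently, $h$ is the real part of a holomorphic quadratic differential. A TT tensor is divergence-free, and $h^2=\abs h^2g$, where $\abs h$ is the operator norm.

The Green function of $2-\Delta_g$ at distance $\rho$ is $G(\rho)=\frac1{2\pi}\big(\cosh\rho\,\log\coth\frac\rho2-1\big)$. It is positive, and $G(\rho)\sinh\rho\lesssim e^{-\rho}$. For a bounded TT tensor $h$ we put
\begin{equation}\label{eq:f}
  f(p)=2\int_\DD G(d(p,\cdot))\abs h^2\dvol .
\end{equation}
This is the unique bounded solution of $(2-\Delta_g)f=2\abs h^2$. It satisfies $0\le f\le\norm h_\infty^2$, and $\nabla f$ is bounded by interior elliptic estimates.

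To a distribution $u$ on $S^1$ we associate
\[
  \cU(z)=\ii\sum_{n\ge2}\hat u(n)z^{n+1},\qquad h[u]=-2\re(\cU'''dz^2),\qquad\abs{h[u]}=\tfrac12(1-\abs z^2)^2\abs{\cU'''},
\]
and the area preserving vector field
\[
  V[u]=\frac\ii2(1-\abs z^2)^2\partial_{\bar z}\Theta,\qquad
  \Theta(\rho e^{\ii x})=\sum_{n\in\ZZ}\hat u(n)\rho^{\abs n}\Big(\abs n+\frac{1+\rho^2}{1-\rho^2}\Big)e^{\ii nx}.
\]
This is the harmonic Lagrangian extension of $u$, see~\cite{Dia}. For $u=ce^{\ii nx}+\bar ce^{-\ii nx}$ with $n\ge0$, one computes
\begin{align*}
  V[u]&=\ii z(cz^n+\bar c\bar z^n)+\frac{\ii n}2\bar c\,\bar z^{n-1}\big(n(1-\abs z^2)^2+1-\abs z^4\big),\\
  \partial_{\bar z}V[u]&=\frac\ii2(n^3-n)\bar c\,\bar z^{n-2}(1-\abs z^2)^2 .
\end{align*}
So if $u$ is a trigonometric polynomial, then $V[u]$ is a polynomial vector field equal to $u\,\partial_x$ on the circle. For every $u$, the second formula and the preservation of area give
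\begin{equation}\label{eq:Lie}
  L_{V[u]}g=2h[u].
\end{equation}

Estimating block by block, we have
\begin{equation}\label{eq:blocks}
  \abs{\cU'''(z)}\lesssim\sum_l8^l\big(1+2^l(1-\abs z)\big)^{-4}\norm{u_l}_\infty .
\end{equation}
Conversely, for large $\xi$, the positive frequency part of $Wu(\cdot,\xi)$ is obtained from $e^{2\ii x}\cU'''((1-1/\xi)e^{\ii x})$ by a multiplier of size $\xi^{-2}$ supported in $n\approx\xi$. Therefore
\begin{equation}\label{eq:compare}
  \norm{h[u]}_\infty\lesssim\norm u_\Lambda,\qquad[u]\lesssim\limsup_{\abs z\to1}\abs{h[u](z)} .
\end{equation}

\begin{lemma}\label{lem:tensor}
Let $u\in\Lambda$, $h=h[u]$ and $V=V[u]$. Then
\[
  h[B(u,u)]+L_Vh=(\abs h^2+f)g-\nabla^2f+\varrho,\qquad\abs{\varrho(z)}\lesssim(1-\abs z)\norm u_\Lambda^2 .
\]
\end{lemma}

\begin{proof}
Let $\tilde B$ have the symbol $\tilde\sigma=\Sigma_{\tilde a}/(2\tilde a(k))$ for $\abs k\ge2$, cut off smoothly so that it vanishes for $\abs k\le\frac32$. The modes $\abs k\le1$ play no role in $h[\,\cdot\,]$. For the other modes, Lemma~\ref{lem:symbol}(b) and $a-\tilde a\in\mathcal S^1$ give
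\[
  \sigma-\tilde\sigma=\frac{\frac12\Sigma_{a-\tilde a}-(a-\tilde a)(k)\,\sigma}{\tilde a(k)}=\cO(2^j4^{-l}).
\]
Summing the dyadic pieces shows that $\tilde B$, like $B$, is weakly continuous on bounded subsets of $\Lambda$, and that $\|\Delta_l(B-\tilde B)(u,u)\|_\infty\lesssim4^{-l}\norm u_\Lambda^2$. By \eqref{eq:blocks}, the tensor $\varrho=h[(B-\tilde B)(u,u)]$ satisfies the stated bound. It remains to prove that
\[
  K=h[\tilde B(u,u)]+L_Vh-(\abs h^2+f)g+\nabla^2f
\]
vanishes. Along the Fej\'er means of $u$, the tensors $h$ converge boundedly and locally smoothly, so $f$ converges locally smoothly. We may thus assume that $u$ is a trigonometric polynomial.

We first show that $K$ is a TT tensor. Pull back $g$ and $h$ by the flow of $V$. The variations at time zero are $\dot g=2h$ and $\dot h=L_Vh$, and the Christoffel symbols vary by $\dot\Gamma_{ij}^k=\nabla_ih_j^k$. Differentiating the trace condition gives $\tr\dot h=4\abs h^2$. So $\tr K=0$, by the equation for $f$. Differentiating the Codazzi condition gives
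\[
  \nabla_i\dot h_{jk}-\nabla_j\dot h_{ik}=h_j^m\nabla_ih_{mk}-h_i^m\nabla_jh_{mk}=\nabla_i(h^2)_{jk}-\nabla_j(h^2)_{ik}.
\]
Thus $L_Vh-\abs h^2g$ is Codazzi. Since the curvature is $-1$, the tensor $\nabla^2f-fg$ is Codazzi too, and hence so is $K$.

Now let $v$ be a real Fourier mode of frequency at least $2$, and put $h'=h[v]$, $V'=V[v]$. Let $(\cdot,\cdot)$ be the $L^2$ pairing of tensors, taken as the limit of integrals over the discs $\abs z<1-y$ as $y\to0$. Integration in polar coordinates gives $(h[w],h[w'])=c_0\int w\,\tilde Aw'\,dx$ for trigonometric polynomials $w,w'$, with an absolute constant $c_0>0$.

The boundary circle has length $O(y^{-1})$. On it, $\abs h$ and $\abs{h'}$ are $O(y^2)$, while $\abs V_g$ and $\abs{V'}_g$ are $O(y^{-1})$. The field $\nabla f$ is bounded in the hyperbolic metric. So is $[V,V']-V[uv_x-u_xv]$, where $[\cdot,\cdot]$ is the usual Lie bracket, because it is a polynomial field that vanishes on the unit circle. All boundary terms in the following integrations by parts therefore tend to zero. Since $h$ and $h'$ are divergence-free,
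\[
  (\nabla^2f,h')=0,\qquad(h,\tfrac12L_{[V,V']}g)=(h,h[uv_x-u_xv]).
\]
The fields $V$ and $V'$ preserve area, and a product of three trace-free symmetric $2\times2$ matrices has trace zero. With \eqref{eq:Lie} this gives
\[
  (L_Vh,h')=-(h,L_Vh'),\qquad(h,L_{V'}h)=0 .
\]
Finally, $L_Vh'=L_{V'}h+\frac12L_{[V,V']}g$. We conclude that
\[
  (K,h')=-c_0\int v\,(u\tilde Au_x+2u_x\tilde Au)\,dx-c_0\int(uv_x-u_xv)\,\tilde Au\,dx=0 .
\]
As $v$ ranges over all modes, this says that every Taylor coefficient of the quadratic differential of $K$ vanishes.
\end{proof}

\subsection*{A two-point maximum principle}

For $p\neq q$ in $\DD$, let $\gamma\colon[0,\ell]\to\DD$ be the unit speed geodesic from $p$ to $q$. The indices $1$ and $2$ refer to its unit tangent and unit normal. For a TT tensor $h$ we define
\[
  \beta(p,q)=-\int_0^\ell\chi\,h_{11}\,ds,\qquad\chi(s)=\frac{2\sinh\frac s2\,\sinh\frac{\ell-s}2}{\sinh\frac\ell2},
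\]
and $\beta(p,p)=0$. The weight $\chi$ vanishes at both ends and satisfies
\begin{equation}\label{eq:chi}
  0\le\chi\le1,\qquad\chi'(0)=-\chi'(\ell)=1,\qquad\chi-\chi''=\coth\tfrac\ell2\ge1 .
\end{equation}
Moreover, $\chi\gamma'$ is the restriction to $\gamma$ of the M\"obius vector field that vanishes at $p$ and $q$ and has derivative $1$ at $p$. It suffices to check this for $p=0$ and $\gamma(s)=\tanh\frac s2$. Hence, if $h=-2\re(\cU'''dz^2)$ with $\cU$ holomorphic, then $\beta=2\re b$, where
\begin{equation}\label{eq:b}
  b(p,q)=\int_p^q\frac{(q-z)(z-p)}{q-p}\,\cU'''(z)\,dz=\cU'(p)+\cU'(q)-2\,\frac{\cU(q)-\cU(p)}{q-p}.
\end{equation}
In particular, $\beta$ is symmetric and is harmonic in each variable.

\begin{lemma}\label{lem:initial}
If $u\in\Lambda$, $h=h[u]$ and $\lambda>\kappa(u)$, then $\beta-\lambda d$ is bounded above on $\DD\times\DD$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $u$ and $\lambda$. A block by block estimate gives $\abs{\cU''(z)}\lesssim(1-\abs z)^{-1}$, so $\cU'$ is Lipschitz with respect to $d$. For $z=\rho e^{\ii x}$, let $I(z)$ be the interval with centre $x$ and length $1-\rho\approx2^{-j}$. On the $l$-th block, the multiplier $\rho^{\abs n}$ is $1+\cO(2^{l-j})$ if $l\le j$, and $\cO(2^{j-l})$ if $l>j$. Together with $\sum_l\norm{u_l}_\infty<\infty$ and \eqref{eq:slope}, this gives
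\[
  2\re\cU'(z)=S_ju_x(x)+O(1)=u'_{I(z)}+O(1).
\]

Let $\zeta$ be the point of $\gamma$ closest to the origin. For $z$ on $\gamma$ we have $d(0,z)=d(0,\zeta)+d(\zeta,z)+O(1)$, that is, $1-\abs z\approx(1-\abs\zeta)e^{-d(\zeta,z)}$. Since $\abs{dz}\approx(1-\abs z)\,ds$, it follows that $\abs{z-\zeta}\lesssim1-\abs\zeta$ and that
\[
  \abs{\cU(q)-\cU(p)-\cU'(\zeta)(q-p)}\lesssim\int_\gamma d(\zeta,z)\abs{dz}\lesssim\int_\gamma\abs{dz}\le\frac\pi2\abs{q-p}.
\]
With suitable choices of the arguments, there is an interval $I$ of length $\approx1-\abs\zeta$ that contains $I(p)$, $I(q)$ and $I(\zeta)$. By \eqref{eq:b} and \eqref{eq:slope},
\[
  \beta(p,q)=(u'_{I(p)}-u'_I)+(u'_{I(q)}-u'_I)+O(1)\le\lambda\,d(p,\zeta)+\lambda\,d(\zeta,q)+O(1).\qedhere
\]
\end{proof}

Now let $u$ be a solution, and let $h$, $V$, $f$ and $\beta$ be associated with $u(t)$. The fields $h$ and $V$ are smooth in $z$ and $C^1$ in $t$. By \eqref{eq:Lie}, the radial component of $V$ at $z$ is at most $\abs{V(0)}_g+\norm h_\infty d(0,z)$ in absolute value. So $V$ generates a flow of diffeomorphisms of $\DD$ for as long as $u$ exists.

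\begin{lemma}\label{lem:evolution}
Let $p(t)\ne q(t)$ be two trajectories of $V$. Then $\dot\ell=\int_0^\ell h_{11}\,ds$ and
\[
  \frac{d}{dt}\beta(p,q)\le f(p)+f(q)-\int_0^\ell f\,ds+C\norm u_\Lambda^2\abs{p-q}.
\]
\end{lemma}

\begin{proof}
Fix a time, and pull back $g$ and $h$ by the flow starting at that time. The endpoints are then fixed, $\dot g=2h$, and $\dot h=h[B(u,u)]+L_Vh$ is given by Lemma~\ref{lem:tensor}. Parametrize the geodesics of the varying metric so that their variation field is normal, with component $y(s)$. Then $y(0)=y(\ell)=0$. Since $\dot\Gamma=\nabla h$, the linearized geodesic equation is
\begin{equation}\label{eq:Jacobi}
  y''-y+h_{12}'=0 .
\end{equation}
The length element varies by $h_{11}\,ds$, which gives the formula for $\dot\ell$. In a general parametrization, the integrand of $-\beta$ is $\chi\,h(\gamma',\gamma')/\abs{\gamma'}$. Differentiating it and using the Codazzi equation $\nabla_2h_{11}=h_{12}'$, we find
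\begin{equation}\label{eq:variation}
  -\dot\beta=\int_0^\ell\dot\chi\,h_{11}\,ds+\int_0^\ell\chi\,\big(\dot h_{11}-h_{11}^2+yh_{12}'+2y'h_{12}\big)\,ds .
\end{equation}

The first integral is nonnegative. To see this, regard $\chi$ as a function of the distances $s$ and $\ell-s$ to the two endpoints. These vary at the rates $\alpha_0(s)=\int_0^sh_{11}$ and $\alpha_1(s)=\int_s^\ell h_{11}$. Therefore
\[
  \dot\chi=\vartheta(\ell-s)\,\alpha_0+\vartheta(s)\,\alpha_1,\qquad\vartheta(s)=\frac{\sinh^2(s/2)}{\sinh^2(\ell/2)} .
\]
As $h_{11}=\alpha_0'=-\alpha_1'$, integration by parts gives
\[
  \int_0^\ell\dot\chi\,h_{11}\,ds=\frac12\int_0^\ell\big(\vartheta'(\ell-s)\,\alpha_0^2+\vartheta'(s)\,\alpha_1^2\big)\,ds\ge0 .
\]

For the second integral, Lemma~\ref{lem:tensor} gives $\dot h_{11}=h_{11}^2+h_{12}^2+f-f''+\varrho_{11}$. Put $F=f+\frac12y^2$. By \eqref{eq:Jacobi}, the expression in parentheses in \eqref{eq:variation} equals
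\[
  F-F''+\tfrac12y^2+(y'+h_{12})^2+\varrho_{11}.
\]
By \eqref{eq:chi},
\[
  \int_0^\ell\chi\,(F-F'')\,ds=\coth\frac\ell2\int_0^\ell F\,ds-F(0)-F(\ell)\ge\int_0^\ell f\,ds-f(p)-f(q).
\]
The contribution of $\varrho$ is controlled by $\int_\gamma(1-\abs z)\,ds\lesssim\abs{p-q}$.
\end{proof}

The terms $f(p)$ and $f(q)$ are quadratic in $h$, and bounding them by $\norm h_\infty^2$ would only give a Riccati inequality. Part (b) of the next lemma shows that they grow only linearly where $\beta-\lambda d$ is close to its supremum. Part (a) is the source of the constant $2$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:static}
Let $h$ be a bounded TT tensor, $Z=\norm h_\infty$ and $\lambda>0$. Put $\Psi=\beta-\lambda d$ and
\[
  \cR(p,q)=f(p)+f(q)-\int_0^\ell\Big(f+\lambda h_{11}+\frac{\lambda^2}2\Big)\,ds ,
\]
where the integral is zero if $p=q$. There is an absolute constant $C_1$ such that:
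\begin{enumerate}
\item[(a)] $\cR(p,q)\le f(p)+f(q)+C_1\lambda Z$ for all $p,q$.
\item[(b)] If $\Psi\le M$ on $\DD\times\DD$, then $Z\le C_1(M+\lambda)$ and
\[
  \cR(p,q)\le C_1(M+\lambda)\big(M-\Psi(p,q)+\lambda\big)\qquad\text{for all }p,q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the strip model $\abs\theta<\frac\pi2$, where $\theta=\im\zeta$ and $g=\abs{d\zeta}^2/\cos^2\theta$, with $\gamma=[0,\ell]$. Write $h=\re(\varphi\,d\zeta^2)$. Then $\abs h=\abs\varphi\cos^2\theta$, and $h_{11}=\re\varphi$ on $\gamma$. Real translations are isometries, so for real $s$,
\[
  f(s)=\int\abs{\varphi(\zeta+s)}^2d\nu(\zeta),\qquad d\nu=2G(d(0,\zeta))\cos^4\theta\dvol .
\]
The measure $\nu$ has total mass $\frac12$, because $(2-\Delta_g)(\frac12\cos^2\theta)=2\cos^4\theta$. Cauchy's theorem and the bound $\abs\varphi\le Z/\cos^2\theta$ give
\[
  \abs{\int_0^\ell\varphi(\zeta+s)\,ds-\int_0^\ell\varphi(s)\,ds}\le2Z\big(\abs{\re\zeta}+\abs{\tan\theta}\big).
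\]
The right side is $\nu$-integrable, since $\abs{\re\zeta}\le d(0,\zeta)$. Integrating the inequality $\abs\varphi^2\ge-2\lambda\re\varphi-\lambda^2$, we obtain
\[
  \int_0^\ell f\,ds\ge-\lambda\int_0^\ell h_{11}\,ds-\frac{\lambda^2}2\ell-C\lambda Z ,
\]
which is (a).

(b) We first claim that, for all $p,z\in\DD$ and $c\in\RR$,
\begin{equation}\label{eq:localh}
  \abs{h(z)}\lesssim\int_{d(z,\cdot)<1}\abs{\beta(p,\cdot)-c}\dvol .
\end{equation}
By an isometry we may take $z=0$. The domain of integration then has Euclidean radius $\tanh\frac12>0.4$. So the integral controls the first two derivatives of the holomorphic function $b(p,\cdot)$ on the disc of radius $0.3$. By \eqref{eq:b},
\[
  \cU'''(q)=\partial_q^2b+\frac2{q-p}\,\partial_qb .
\]
One of the circles $\abs q=0.1$ and $\abs q=0.3$ has Euclidean distance at least $0.1$ from $p$. Estimating $\cU'''$ on that circle and applying the maximum modulus principle proves \eqref{eq:localh}.

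Fix $p,q$ and let $\delta=M-\Psi(p,q)\ge0$. The function $\beta(p,\cdot)-\beta(p,q)$ is harmonic and vanishes at $q$. By the hypothesis and the triangle inequality, it is at most $\delta+\lambda d(q,\cdot)$. Its mean over the circle of radius $\rho$ about $q$ is zero, so the mean of its absolute value is at most $2(\delta+\lambda\rho)$. Averaging \eqref{eq:localh} over the rotations about $q$, we conclude that
\[
  \text{the mean of $\abs h$ over this circle is }\lesssim\delta+\lambda(1+\rho).
\]
Taking $p=q$ and $\rho=0$ gives $Z\lesssim M+\lambda$. For general $p$ and $q$, formula \eqref{eq:f} in polar coordinates gives
\[
  f(q)\lesssim Z\int_0^\infty e^{-\rho}\big(\delta+\lambda(1+\rho)\big)\,d\rho\lesssim Z(\delta+\lambda).
\]
By symmetry the same bound holds for $f(p)$. Now (b) follows from (a), after enlarging $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness are contained in Lemma~\ref{lem:local}. The case of equality follows from Example~\ref{ex:blowup} and the scaling $u(t)\mapsto cu(ct)$.

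Suppose that $T^*<2/\kappa(u_0)$. Choose $T_1$ and $\theta$ with $T^*<T_1<2/\kappa(u_0)$ and $T_1\kappa(u_0)<\theta<2$, and put $\lambda(t)=\theta/(T_1-t)$. Then
\[
  \lambda(0)>\kappa(u_0),\qquad\dot\lambda>\tfrac12\lambda^2,\qquad\lambda\le\bar\lambda:=\lambda(T^*)\quad\text{on }[0,T^*].
\]
Let $\Psi_t$ and $\cR_t$ be the functions of Lemma~\ref{lem:static} for $h[u(t)]$ and $\lambda(t)$, and define
\[
  M(t)=\limsup_{\abs p\to1}\ \sup_{q\in\DD}\Psi_t(p,q)\ge0 .
\]
This is a Borel function of $t$. We will show that it is bounded on $[0,T^*)$ and that it controls $[u(t)]$.

Fix $T<T^*$. Along any two distinct trajectories, Lemma~\ref{lem:evolution} gives
\begin{equation}\label{eq:Psi}
  \frac d{dt}\Psi_t(p,q)\le\cR_t(p,q)-\big(\dot\lambda-\tfrac12\lambda^2\big)d(p,q)+C\norm u_\Lambda^2\abs{p-q}.
\end{equation}
By Lemma~\ref{lem:static}(a) and \eqref{eq:compare}, the right side is bounded above on $[0,T]$, uniformly in $p$ and $q$. By Lemma~\ref{lem:initial}, $\Psi_t$ and $M(t)$ are then bounded above on $[0,T]$, so far with a bound that depends on $T$. Fix $L\ge C_1\sup_{[0,T]}(M+\bar\lambda)$.

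\emph{Limits at the boundary.} Fix $t\le T$ and a sequence with $\abs{p_n}\to1$. Let $\tau_n$ be M\"obius automorphisms of $\DD$ with $\tau_n(0)=p_n$. By Montel's theorem, a subsequence of $\tau_n^*h[u(t)]$ converges locally uniformly to a bounded TT tensor $h_\infty$. The corresponding functions $f$ converge locally uniformly by \eqref{eq:f}. So do the functions $\Psi$ and $\cR$, and we call their limits $\Psi_\infty$ and $\cR_\infty$. Since $\abs{\tau_n(p)}\to1$ for every $p$, we have $\Psi_\infty\le M(t)$ everywhere. Thus Lemma~\ref{lem:static}(b) applies to $h_\infty$. In particular $\abs{h_\infty(0)}\le C_1(M(t)+\bar\lambda)$. As the sequence was arbitrary, \eqref{eq:compare} gives
\begin{equation}\label{eq:ess}
  [u(t)]\lesssim M(t)+\bar\lambda .
\end{equation}

\emph{The differential inequality at the boundary.} Let $p_n\ne q_n$ be trajectories with $\abs{p_n(t)}\to1$, and write $\Psi^n(t)=\Psi_t(p_n(t),q_n(t))$. We claim that, at time $t$,
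\begin{equation}\label{eq:limsup}
  \limsup_{n\to\infty}\big(\dot\Psi^n+L\Psi^n\big)\le LM+C_1\bar\lambda(M+\bar\lambda).
\end{equation}
Pass to a subsequence that realizes the upper limit. If $d(p_n,q_n)$ is unbounded along it, then the upper limit is $-\infty$, by \eqref{eq:Psi} and $\dot\lambda>\frac12\lambda^2$. Otherwise $\abs{p_n-q_n}\to0$. We may then assume that the tensors converge as above, and that $\tau_n^{-1}(q_n)\to q\in\DD$. By \eqref{eq:Psi} and Lemma~\ref{lem:static}(b), the upper limit is at most
\[
  \cR_\infty(0,q)+L\Psi_\infty(0,q)\le C_1\lambda(M+\lambda)+L\big(M-\Psi_\infty(0,q)\big)+L\Psi_\infty(0,q).
\]
This proves \eqref{eq:limsup}.

\emph{Conclusion.} Given $t\le T$, choose the trajectories so that $\abs{p_n(t)}\to1$ and $\Psi^n(t)\to M(t)$. The flow maps are homeomorphisms of $\DD$, so $\abs{p_n(s)}\to1$ for every $s\in[0,t]$. In the identity
\[
  e^{Lt}\Psi^n(t)=\Psi^n(0)+\int_0^te^{Ls}\big(\dot\Psi^n+L\Psi^n\big)\,ds
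\]
the integrands are uniformly bounded above. By Fatou's lemma and \eqref{eq:limsup}, the function $N(t)=e^{Lt}(M(t)+\bar\lambda)$ satisfies
\[
  N(t)\le N(0)+(L+C_1\bar\lambda)\int_0^tN(s)\,ds .
\]
When we apply Gr\"onwall's inequality, the constant $L$ cancels, and we get
\[
  M(t)+\bar\lambda\le\big(M(0)+\bar\lambda\big)e^{C_1\bar\lambda t}.
\]
This bound does not depend on $T$. By \eqref{eq:ess}, $[u(t)]$ is bounded on $[0,T^*)$, which contradicts \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
By Remark~\ref{rem:kappa} we have $\kappa(u_0)=\kappa(-u_0)=0$. The first statement therefore follows from Theorem~\ref{thm:main} and time reversal. If $u_0\in C^s$, then $[u_0]=0$. So the approximating solutions of Lemma~\ref{lem:local} are bounded in $\Lambda$ on every bounded time interval. By Lemma~\ref{lem:stability}(b) they are also bounded in $C^s$ there, and this bound passes to the limit.
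\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier 16 (1966), 319--361.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BHPV} M. Bauer, K. Habermann, S.~C. Preston and J. Valletta, \emph{Breakdown of smooth solutions to the subcritical, fractional EPDiff equation}, arXiv:2612.06552.

\bibitem{BKP} M. Bauer, B. Kolev and S.~C. Preston, \emph{Geodesic completeness of the $H^{3/2}$ metric on $\Diff(S^1)$}, Monatsh. Math. 193 (2020), 233--245.

\bibitem{BPV} M. Bauer, S.~C. Preston and J. Valletta, \emph{Breakdown of smooth solutions to the subcritical EPDiff equation}, Calc. Var. Partial Differential Equations 64 (2025), article 219.

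\bibitem{Chu} T. Chu, \emph{The Weil--Petersson metric in the moduli space}, Chinese J. Math. 4 (1976), 29--51.

\bibitem{Dia} F. Diaf, \emph{Mean surfaces in Half-Pipe space and infinitesimal Teichm\"uller theory}, arXiv:2408.08268.

\bibitem{EK1} J. Escher and B. Kolev, \emph{Right-invariant Sobolev metrics of fractional order on the diffeomorphism group of the circle}, J. Geom. Mech. 6 (2014), 335--372.

\bibitem{EK2} J. Escher and B. Kolev, \emph{Geodesic completeness for Sobolev $H^s$-metrics on the diffeomorphism group of the circle}, J. Evol. Equ. 14 (2014), 949--968.

\bibitem{GR} F. Gay-Balmaz and T.~S. Ratiu, \emph{The geometry of the universal Teichm\"uller space and the Euler--Weil--Petersson equation}, Adv. Math. 279 (2015), 717--778.

\bibitem{GLMY} Z. Guo, X. Liu, L. Molinet and Z. Yin, \emph{Ill-posedness of the Camassa--Holm and related equations in the critical space}, J. Differential Equations 266 (2019), 1698--1707.

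\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

\bibitem{PW} S.~C. Preston and P. Washabaugh, \emph{Euler--Arnold equations and Teichm\"uller theory}, Differential Geom. Appl. 59 (2018), 1--11.

\bibitem{Rei} H.~M. Reimann, \emph{Ordinary differential equations and quasiconformal mappings}, Invent. Math. 33 (1976), 247--270.

\bibitem{Wolf} M. Wolf, \emph{The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. 91 (2012), 129--169.

\bibitem{Wol75} S.~A. Wolpert, \emph{Noncompleteness of the Weil--Petersson metric for Teichm\"uller space}, Pacific J. Math. 61 (1975), 573--577.

\bibitem{Wol08} S.~A. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. 79 (2008), 277--334.

\bibitem{YY} W. Ye and Z. Yin, \emph{Well-posedness and global solutions to the higher order Camassa--Holm equations with fractional inertia operator in Besov space}, arXiv:2109.00948.

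\bibitem{Yud} V.~I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
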